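\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CB}{\mathcal B}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ov}{\overline}
\newcommand{\git}{/\!\!/}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Subword orders and unipotent classes]{Subword orders on all conjugacy classes in the Weyl group and the closure order on unipotent classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
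Adams, He and Nie proved that Lusztig's map $\Phi$ from conjugacy classes in the Weyl group to unipotent classes reverses the Bruhat order on elliptic classes. We extend this order to all classes, using subwords of positive braids. By one argument for all types and characteristics, we show that every unipotent class above $\Phi(C)$ is the image of a class below $C$. We prove the converse when $C$ is elliptic, and for every $C$ when the group is classical and the characteristic is good. In the latter case Lusztig's section is an order-reversing embedding of the whole poset of unipotent classes. We also determine the ordinary Bruhat order on all conjugacy classes, in all types, in terms of induced unipotent classes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Lusztig's map}
Let $G$ be a connected semisimple group over an algebraically closed field, with Borel subgroup $B$ and Weyl group $W$. Let $C$ be a conjugacy class of $W$ and let $w\in C$ have minimal length. Lusztig \cite{L1,L3} showed that among the unipotent classes meeting $BwB$ there is a least one, $\Phi(C)$, for the closure order $\le$. He also constructed a section $\Psi$ of $\Phi$, which picks the class with the smallest fixed space in each fibre \cite{L2}.

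Write $C'\le_W C$ if some minimal length element of $C'$ lies below one of $C$ in the Bruhat order \cite{He}. The main theorem of Adams, He and Nie \cite{AHN} says that
\[
C'\le_W C\iff \Phi(C)\le\Phi(C')\qquad\text{for elliptic $C$ and $C'$.}
\]
They use partitions for classical groups and a computer for exceptional groups. The theorem reaches only part of the unipotent variety; in $SL_n$ it reaches only the regular class. It is false for arbitrary classes, as $C'=\{1\}$ shows.

We attach to every class $C$ a word $b_C$ in the simple reflections, in general not reduced. We write $C'\preceq C$ if $b_{C'}$ can be obtained from $b_C$ by braid moves, rotations and deletions of letters. This partial order agrees with $\le_W$ on elliptic classes. Our main result is the following.

\begin{theorem}\label{t:intro}
Let $C$ be any conjugacy class of $W$ and $\gamma$ any unipotent class of $G$.
\begin{enumerate}
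\item If $\Phi(C)\le\gamma$, then $\gamma=\Phi(C')$ for some $C'\preceq C$.
\item The converse holds if $C$ is elliptic. It holds for all $C$ if $G$ is of classical type and the characteristic is good.
\end{enumerate}
\end{theorem}

Part (1) and the elliptic case of (2) are also proved in the twisted setting. Their proof has no case distinctions, and the only fact about $\Phi$ that it uses is its existence.

\begin{corollary}\label{c:intro}
Assume that the characteristic is good, and let $\gamma,\gamma'$ be unipotent classes. Then
\[
\gamma\le\gamma'\implies\Psi(\gamma')\preceq\Psi(\gamma).
\]
The converse holds if $\Psi(\gamma)$ is elliptic or $G$ is of classical type.
\end{corollary}

When both $\Psi(\gamma)$ and $\Psi(\gamma')$ are elliptic, this is the equivalence of \cite{AHN}.

One can also keep the order $\le_W$ and ask what it means for non-elliptic classes. Here we give a complete answer in all types and characteristics. For a set $J$ of simple reflections, let $\Phi_J$ be Lusztig's map for the Levi subgroup $L_J$. Let $\Ind_J^K$ be Lusztig--Spaltenstein induction from $L_J$ to $L_K$.

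\begin{theorem}\label{t:bruhat}
Let $C,C'$ be any conjugacy classes of $W$. Let $w\in C$ have minimal length and support $K$. Then $C'\le_W C$ if and only if there are $J\subset K$ and an elliptic element $w'$ of $W_J$ with $w'\in C'$ and
\[
\Phi_K(w)\le\Ind_J^K\Phi_J(w').
\]
\end{theorem}

\subsection{Earlier work}
The words $b_C$ are in substance the good position braids of Duan \cite{Du}, who credits the idea to He. Duan used them to build transversal slices to all unipotent classes, extending \cite{HL}. Related slices are due to Sevostyanov and Malten; see \cite{Ma}. For the braids of algebraic loops in general, see \cite{JKLT}.

Yun \cite{Yun} proved that $\Psi$ is the Kazhdan--Lusztig map. He also showed that $\Psi$ is an embedding for Spaltenstein's order, which is defined by closures in an arc space. He compared that order with $\le_W$ on elliptic classes by means of \cite{AHN}. Kamgarpour and Whitbread \cite{KW} ask for which positive braids there is a least unipotent class meeting the corresponding product of Bruhat cells. They settle the periodic braids in exceptional types by computer, and give a counterexample for a general braid in $F_4$.

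\subsection{What remains open}
We expect the converse in Theorem \ref{t:intro} to hold without restriction. We have not proved it for non-elliptic $C$ when $G$ is exceptional, the characteristic is bad, or the setting is twisted. By Theorem \ref{main}, it is equivalent to the statement that $\Phi(C)$ is the least unipotent class meeting $b_C$. For exceptional groups this is a finite question, open to the point counts of \cite{L1,KW}. We have not done that computation.

\subsection{The strategy}
To pass from a closure relation to a subword, we consider galleries of Borel subgroups from $B_0$ to $gB_0g^{-1}$, with $g\in\ov\gamma$. We give them weights, and take a shortest subword $\beta$ of $b_C$ that carries a gallery which is semistable in the sense of geometric invariant theory.

We then deform the weights by the heat equation for loops in the reflection representation. This is a variant of the gradient flow of He and Nie \cite{HN}, combined with Sturm's theory of zeros. Since $\beta$ cannot be shortened, it must be of the form $b_{C'}$. The quotient of the semistable locus is then both projective and affine, and this forces $\Phi(C')=\gamma$. Affineness comes from the criterion of Deligne and Lusztig \cite[\S9]{DL}; compare \cite{BR}.

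Section \ref{s:main} contains the definitions, and Sections \ref{s:ss} and \ref{s:proof} the argument just described. Section \ref{s:cl} treats classical groups. Section \ref{s:bruhat} deduces Theorem \ref{t:bruhat} from \cite{AHN}.

\section{Main result}\label{s:main}

\subsection{Preliminaries}
Let $\tilde G$ be an affine algebraic group whose identity component $G$ is semisimple and nontrivial. The reductive case follows by dividing by the centre. Let $D$ be a component of $\tilde G$ that contains a unipotent element. The untwisted case is $D=G$.

Fix a maximal torus $T\subset B$. Let $R$ be the set of roots and $S$ the set of simple reflections. Put $V=X_*(T)\otimes\R$, and let $V^+$ be the open dominant chamber. An element $\dot\delta\in D$ normalizing $T$ and $B$ induces an automorphism $\delta$ of $V$ and $W$. We identify $V$ with its dual by a rational inner product invariant under $W$ and $\delta$.

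Let $[W\delta]$ be the set of $W$-conjugacy classes in $W\delta$. The class $C$ of $w$ is elliptic if $V^w=0$. Let $C_{\min}$ be the set of its elements of minimal length. Let $[D_u]$ be the set of unipotent $G$-classes in $D$, and put $z(\gamma)=\dim Z_G(g)$ for $g\in\gamma$.

By \cite[Theorem 0.4]{L1} and \cite[Theorem 1.3]{L3}, for $w\in C_{\min}$ there is a least class $\Phi(C)\in[D_u]$ meeting $BwB$, and it depends only on $C$.

\subsection{Words and loops}
A \emph{word} is a sequence $\beta=(s_1,\dots,s_n)$ in $S$. Its length is $|\beta|=n$ and its product is $w_\beta=s_1\cdots s_n\delta$. Let $\sim$ be the equivalence relation generated by braid moves and the rotation
\[
(s_1,\dots,s_n)\mapsto(s_2,\dots,s_n,\delta(s_1)).
\]
Write $\beta'\preceq\beta$ if $\beta'$ is obtained from $\beta$ by equivalences and deletions of letters. A class $\gamma$ \emph{meets} $\beta$ if it meets $Bs_1Bs_2\cdots s_nB\dot\delta$.

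For $w\in W\delta$, a \emph{$w$-loop} is a smooth map $c:\R\to V$ with $c(t+1)=wc(t)$. Its \emph{mean} $m(c)$ is the orthogonal projection of $\int_0^1c$ to $V^w$. A time $t$ is \emph{regular} if $c(t)$ lies in a chamber, and \emph{singular} otherwise. The loop is \emph{transversal} if $\alpha\circ c$ has only simple zeros for each root $\alpha$.

Follow a transversal loop from a regular time $u$ to $u+1$. At each singular time, join the chambers before and after by a minimal gallery. We obtain chambers $x_0V^+,\dots,x_nV^+=wx_0V^+$ with $x_i=x_{i-1}s_i$. This gives a word $\beta(c)$ with product $x_0^{-1}wx_0$. Up to $\sim$, it is independent of the choices and is unchanged by $C^1$-small perturbations of $c$. Every word $\beta$ comes from a $w_\beta$-loop that has $x_0=1$ and crosses one hyperplane at a time.

For a $w$-loop $c$ with a finite Fourier series, define the \emph{heat flow} of $c=c_0$ by
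\[
c_\tau(t)=m(c)+\sum_{\theta>0}e^{-\theta^2\tau}\operatorname{Re}(e^{2\pi i\theta t}v_\theta),\qquad v_\theta\in\ker(w-e^{2\pi i\theta})\subset V_{\mathbb C}.
\]
For $\alpha\in R$, let $\sigma(\alpha)\in(0,1]$ be the least $\theta>0$ such that $\alpha$ is nonzero on $\ker(w-e^{2\pi i\theta})$. Call $c$ \emph{full} if $\alpha(v_{\sigma(\alpha)})\ne0$ for all $\alpha$.

Suppose that $c$ is full and $m(c)=0$. For large $\tau$, the term of frequency $\sigma(\alpha)$ dominates $\alpha\circ c_\tau$, its derivative, and its primitive of mean zero. We then call $c_\tau$ a \emph{good loop}. It is transversal, and we call its word a \emph{good word}.

The full families $(v_\theta)_{\theta\le\Theta}$ form the complement of finitely many complex hyperplanes, which is connected. So up to $\sim$ the good word depends only on the class $C$ of $w$. We denote it by $b_C$. Counting zeros gives $|b_C|=\sum_{\alpha\in R}\sigma(\alpha)$. Put
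\[
d(C)=|b_C|+\dim V^w.
\]

\subsection{Partial orders}
Define $C'\preceq C$ to mean $b_{C'}\preceq b_C$. This is a partial order on $[W\delta]$, because deletions shorten words and equivalent words have conjugate products. Let $R_w$ be the set of roots vanishing on $V^w$.

\begin{lemma}\label{l:min}
Every element of the class $C$ of $w$ has length at least $\sum_{\alpha\in R_w}\sigma(\alpha)$. If $C$ is elliptic, then $b_C$ is a reduced word of an element of $C_{\min}$. On elliptic classes, $\preceq$ coincides with $\le_W$.
\end{lemma}

\begin{proof}
A reduced word of an element of $C$ is the word of a transversal $w$-loop $c$. For $\alpha\in R_w$, the periodic function $\alpha\circ c$ has no frequency in $[0,\sigma(\alpha))$. By the Sturm--Hurwitz theorem it has on average at least $2\sigma(\alpha)$ zeros per unit time. Summing over the positive roots in $R_w$ gives the bound. If $C$ is elliptic, then $R_w=R$ and $b_C$ attains the bound.

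For elliptic $C$, all reduced words of elements of $C_{\min}$ are equivalent \cite{GP,He,HN}. Hence $C'\le_WC$ implies $C'\preceq C$ for elliptic classes.

Conversely, the set of classes of products of subwords of a word is preserved by $\sim$, and deletions can only shrink it. So $C'\preceq C$ implies that an element of $C'$ lies below an element of $C_{\min}$. By \cite[Corollary 4.5]{He}, so does an element of $C'_{\min}$.
\end{proof}

The following theorem contains Theorem \ref{t:intro}.

\begin{theorem}\label{main}
For $C\in[W\delta]$ and $\gamma\in[D_u]$, consider the conditions:
\begin{enumerate}
\item[(a)] $\Phi(C)\le\gamma$;
\item[(b)] $\gamma=\Phi(C')$ for some $C'\preceq C$;
\item[(c)] $\gamma$ meets $b_C$.
\end{enumerate}
Then $\mathrm{(a)}\Rightarrow\mathrm{(b)}\Leftrightarrow\mathrm{(c)}$, and in $\mathrm{(b)}$ one can choose $C'$ with $d(C')=z(\gamma)$. The three conditions are equivalent if $C$ is elliptic. They are equivalent for all $C$ if $D=G$ is almost simple of classical type and the characteristic is good.
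\end{theorem}

\begin{example}
In type $C_2$, with $S=\{s,t\}$, the good words of the five classes are ordered by
\[
st\ \prec\ stst\ \prec\ \{ststs,\ tstst\}\ \prec\ (st)^4 .
\]
The words of length five belong to the two classes of reflections, and the last word belongs to $\{1\}$. This is the reverse of the closure order on the five unipotent classes of $Sp_4$ in characteristic $2$. In other characteristics, $-1$ and the short reflections have the same image under $\Phi$, and the poset collapses to a chain.
\end{example}

\section{Semistable galleries}\label{s:ss}

\subsection{Galleries}
Let $\CB$ be the variety of Borel subgroups, and write $gB'$ for $gB'g^{-1}$. Following Deligne and Brou\'e--Michel (see \cite[\S5]{Tr}), put
\[
O(\beta)=\{(g,B_0,\dots,B_n)\in D\times\CB^{n+1}:\ \pos(B_{i-1},B_i)=s_i,\ B_n=gB_0\}.
\]
Define $\ov O(\beta)$ by also allowing $B_{i-1}=B_i$. Both varieties are smooth of dimension $\dim G+n$. The boundary of $O(\beta)$ is the union of the smooth divisors $B_{i-1}=B_i$, and the $i$-th one is $\ov O$ of the word with $s_i$ deleted.

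Equivalent words give varieties $O(\beta)$ that are $G$-isomorphic over $D$. A class $\gamma$ meets $\beta$ if and only if $O(\beta)$ has a point over $\gamma$.

\begin{lemma}\label{l:meets}
The class $\Phi(C)$ meets every word with product in $C$.
\end{lemma}

\begin{proof}
The product of cells attached to $\beta$ contains $Bw_\beta B$. If $s\in S$ and $\ell(sws)\le\ell(w)$, then every element of $BswsB$ is conjugate to an element of $BwB$. Every element of $C$ can be brought into $C_{\min}$ by such steps \cite{GP,He,HN}.
\end{proof}

\begin{lemma}\label{l:up}
Let $\beta'\preceq\beta$. If $O(\beta')\to D$ is smooth at some point over $g$, then so is $O(\beta)\to D$.
\end{lemma}

\begin{proof}
We may assume that $\beta'$ is $\beta$ with one letter deleted. View the given point in $\ov O(\beta)$. There, both $\ov O(\beta)$ and its boundary divisor are smooth over $D$. So the divisor has codimension one in the fibre over $g$. Nearby points of that fibre lie in $O(\beta)$, and the map is smooth at them.
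\end{proof}

\subsection{Semistability}
For a cocharacter $\lambda$ of $G$, let $P_\lambda\subset\tilde G$ consist of the elements $x$ for which $\lim_{z\to0}\lambda(z)x\lambda(z)^{-1}$ exists. Let $U_\lambda$ consist of those with limit $1$.

Given $B'\in\CB$, choose a maximal torus $T'$ of $P_\lambda\cap B'$. It contains a unique $U_\lambda$-conjugate of $\lambda$. Conjugating $(B',T')$ to $(B,T)$ turns this cocharacter into a vector $\lambda_{B'}\in V$, which is independent of the choices. We use the following standard facts.
\begin{enumerate}
\item[(P1)] If $g\in P_\lambda\cap D$, then $\lambda_{gB'}=\delta\lambda_{B'}$. The Borel subgroup $\lim\lambda(z)B'$ contains $\lambda(\Gm)$ and gives the same vector as $B'$. If $\lambda(\Gm)\subset B'\cap B''$ and $\pos(B',B'')=s$, then $\lambda_{B''}=s\lambda_{B'}$.
\item[(P2)] Let $v$ span the $B'$-stable line of the simple module of highest weight $\mu$. Then $(\mu,\lambda_{B'})$ is the least weight of $\lambda$ occurring in $v$.
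\end{enumerate}
Fact (P2) has two consequences. First, $\lambda(\Gm)\subset B'$ if and only if $(-\lambda)_{B'}=-\lambda_{B'}$. Second, if $\lambda$ and $\lambda'$ lie in one torus, then
\begin{equation}\label{e:concave}
(\mu,(\lambda+\lambda')_{B'}-\lambda_{B'}-\lambda'_{B'})\ge0\qquad\text{for all }\mu\in\ov{V^+}.
\end{equation}

A \emph{polarization} of a nonempty word $\beta$ is a tuple $\mu\in(\ov{V^+})^n$ with at least one entry in $V^+$. We think of $\mu_i$ as a weight placed on $B_i$. For $p=(g,B_0,\dots,B_n)\in\ov O(\beta)$, put
\[
F_{p,\mu}(\lambda)=\sum_{i=1}^n(\mu_i,\lambda_{B_i}).
\]
The point $p$ is \emph{$\mu$-semistable} if $F_{p,\mu}(\lambda)\le0$ whenever $g\in P_\lambda$. It is \emph{semistable} if this holds for some polarization.

It suffices to test the $\lambda$ that are conjugate to a fixed multiple of the sum of a $\delta$-orbit of fundamental coweights. Indeed, any $\lambda$ with $g\in P_\lambda$ is a nonnegative combination of such cocharacters $\omega$ with $g\in P_\omega$, and $\lambda_{B'}$ is the same combination of the $\omega_{B'}$. So for fixed $p$, semistability is given by finitely many rational linear inequalities in $\mu$.

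If $\mu$ is rational, we scale it to be integral and put $\hat p=(g,v_1\otimes\dots\otimes v_n)$, with $v_i$ attached to $B_i$ and $\mu_i$ as in (P2). By the Hilbert--Mumford criterion \cite[Theorem 1.4]{Ke}, $p$ is $\mu$-semistable if and only if the closure of $G\hat p$ misses $D\times\{0\}$. This is semistability in the usual sense.

We record two observations.
\begin{enumerate}
\item[(S1)] Suppose that all $B_i$ lie in a proper parabolic subgroup normalized by $g$. Then $p$ is not semistable. Indeed, there is $\lambda$ with $g\in P_\lambda$ for which all $\lambda_{B_i}$ are dominant and nonzero.
\item[(S2)] Suppose that $p$ is semistable and $B_{i-1}=B_i$ for some $i$. Delete all such letters and add the weights placed on equal Borel subgroups, using $\delta$ to pass from $B_0$ to $B_n$. This gives a semistable point of $O(\beta')$ over $g$, for a shorter word $\beta'$. By (S1), $\beta'$ is not empty.
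\end{enumerate}

Call $\lambda$ \emph{straight} for $p$ if $g\in P_\lambda$ and $\lambda_{B_i}=s_i\lambda_{B_{i-1}}$ for all $i$. Put $w=w_\beta$, and define the \emph{mean} $m(\mu)$ to be the projection of $\sum_i s_1\cdots s_i\mu_i$ to $V^w$. By (P1), for straight $\lambda$ we have
\begin{equation}\label{e:straight}
\lambda_{B_0}\in V^w,\qquad F_{p,\mu}(\lambda)=(m(\mu),\lambda_{B_0}).
\end{equation}
Also by (P1), $\lambda$ is straight whenever $p\in O(\beta)$ and $\lim\lambda(z)p$ exists in $O(\beta)$.

\begin{lemma}\label{l:smooth}
Let $p\in O(\beta)$ be semistable. Then $O(\beta)\to D$ is smooth at $p$. The identity component of the stabilizer of $p$ in $G$ is a torus of dimension at most $\dim V^{w_\beta}$.
\end{lemma}

\begin{proof}
Let $\mathfrak g=\Lie G$. We claim that there is no nonzero $g$-fixed vector $\xi$ in $\mathfrak g$ or $\mathfrak g^*$ whose weights with respect to each $B_i$ are positive roots.

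Such a $\xi$ would be unstable. Let $\lambda$ be an optimal cocharacter for it \cite{Ke}. The optimal cocharacters form one $U_\lambda$-orbit, which $g$ preserves, so $g\in P_\lambda$. For every maximal torus $T'\subset P_\lambda$, the conjugate of $\lambda$ in $T'$ is a positive multiple of the point nearest to $0$ in the convex hull of the $T'$-weights of $\xi$. Taking $T'\subset B_i$, we see that $\lambda_{B_i}$ is a nonzero nonnegative combination of positive roots. Hence $F_{p,\mu}(\lambda)>0$ for every polarization. This proves the claim.

Write $g=hb_0\dot s_1b_1\cdots\dot s_nb_n\dot\delta h^{-1}$ with $b_i\in B$, compatibly with $p$, and vary $h$ and the $b_i$. This shows that the image of the differential at $p$ contains $(1-\operatorname{Ad}g)\mathfrak g+\sum_i\Lie B_i$. By the claim for $\mathfrak g^*$, this space is $\mathfrak g$.

The stabilizer lies in $\bigcap B_i$, and its unipotent part is finite by the claim for $\mathfrak g$. So its identity component is a torus. The cocharacters of this torus are straight, and $\lambda\mapsto\lambda_{B_0}$ embeds them in $V^{w_\beta}$.
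\end{proof}

\begin{proposition}\label{p:affine}
Let $\beta$ be a good word. Then $O(\beta)$ is affine, and there is a rational $\mu\in(V^+)^n$ for which every point of $O(\beta)$ is $\mu$-semistable.
\end{proposition}

\begin{proof}
Let $c$ be the good loop and $e$ its primitive of mean zero. Let $t_i$ be the time at which $c$ crosses the wall between $x_{i-1}V^+$ and $x_iV^+$. Put $\nu_i=x_{i-1}^{-1}e(t_i)$ and $\nu_{n+1}=\delta\nu_1$.

Where $\alpha\circ c$ changes sign from $+$ to $-$, the function $\alpha\circ e$ is positive, because both are dominated by their leading terms. Hence $k_i=\langle\nu_i,\alpha_{s_i}^\vee\rangle>0$. Moreover,
\[
\mu_i:=\nu_{i+1}-s_i\nu_i=x_i^{-1}\int_{t_i}^{t_{i+1}}c
\]
lies in $V^+$ if $t_i<t_{i+1}$, and is zero otherwise.

Some $\mu_j$ lies in $V^+$. The other $\mu_i$ can be prescribed freely by solving for the $\nu_i$ successively. So after a small perturbation of the $\nu_i$, all $\mu_i$ lie in $V^+$ and all $k_i$ are still positive. We may also take the $\nu_i$ rational, and then scale them to be weights.

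Let $\mathcal L(\nu)$ be the line bundle on $\CB$ of weight $\nu$, ample for $\nu\in V^+$. On the variety of pairs in position $1$ or $s$, the bundle $\mathcal L(\nu)\boxtimes\mathcal L(-s\nu)$ has an invariant section whose divisor is $\langle\nu,\alpha_s^\vee\rangle$ times the diagonal \cite[\S9]{DL}.

Multiply these sections for $i=1,\dots,n$, using $g$ to identify $\mathcal L(\nu_1)$ at $B_0$ with $\mathcal L(\delta\nu_1)$ at $B_n$. We obtain an invariant section of the ample bundle $\boxtimes_i\mathcal L(\mu_i)$ on $\ov O(\beta)$. Since all $k_i>0$, its nonvanishing locus is exactly $O(\beta)$. As $\ov O(\beta)$ is projective over the affine variety $D$, both assertions follow.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

The main step is the following.

\begin{proposition}\label{p:key}
Let $\gamma\in[D_u]$, and suppose that $O(\beta^0)$ has a semistable point over $\ov\gamma$. Then there is $C'\in[W\delta]$ with $b_{C'}\preceq\beta^0$, $\Phi(C')=\gamma$ and $d(C')=z(\gamma)$.
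\end{proposition}

Let $n$ be the least length of a word $\beta\preceq\beta^0$ for which $O(\beta)$ has a semistable point over $\ov\gamma$. In \S\S\ref{ss:walls}--\ref{ss:fixed}, $\beta\preceq\beta^0$ is any word of length $n$, and $p\in O(\beta)$ is any semistable point over $\ov\gamma$. We put $w=w_\beta$ and
\[
\Lambda=\{\lambda_{B_0}:\lambda\text{ is straight for }p\}\subset V^w.
\]

\subsection{Semistability depends only on the mean}\label{ss:walls}

\begin{lemma}\label{l:wall}
\begin{enumerate}
\item If $p$ is $\mu$-semistable, $g\in P_\lambda$ and $F_{p,\mu}(\lambda)=0$, then $\lambda$ is straight.
\item For any polarization $\mu$, the point $p$ is $\mu$-semistable if and only if $(m(\mu),x)\le0$ for all $x\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hypotheses are rational linear conditions on $\mu$, so we may take $\mu$ rational. Put $p'=\lim\lambda(z)p\in\ov O(\beta)$. This point lies over $\ov\gamma$. Since $F_{p,\mu}(\lambda)=0$, the limit of $\lambda(z)\hat p$ is $\hat p'$, with nonzero second component. The orbit closure of $\hat p'$ is contained in that of $\hat p$, so $p'$ is semistable. By (S2) and the minimality of $n$, we have $p'\in O(\beta)$. Hence $\lambda$ is straight.

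(2) Let $\mathcal K$ be the convex set of polarizations satisfying the stated inequalities. By \eqref{e:straight}, the polarizations for which $p$ is semistable form a nonempty closed subset of $\mathcal K$.

This subset is also open in $\mathcal K$. Indeed, it is defined by finitely many inequalities $F_{p,\mu}(\omega)\le0$. Those with $\omega$ straight hold on all of $\mathcal K$. By (1), the others are strict at every point of the subset. As $\mathcal K$ is connected, the subset is all of $\mathcal K$.
\end{proof}

\subsection{The heat flow}

\begin{lemma}\label{l:flow}
If $p$ is $\mu$-semistable, then $m(\mu)=0$. Moreover $\beta\sim b_{C'}$, where $C'$ is the class of $w$.
\end{lemma}

\begin{proof}
Put $m=m(\mu)$.

\emph{Step 1: a loop with word $\beta$ and mean $m$.} Take a $w$-loop $c^0$ with word $\beta$ and $x_0=1$ that crosses one hyperplane at a time. Some $\mu_j$ lies in $V^+$, and the mean is surjective as a function of the $j$-th entry. So for small $\epsilon>0$ there is $\mu'\in(V^+)^n$ with $m(\mu')=m-\epsilon m(c^0)$.

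On the interval where $c^0$ lies in $x_iV^+$, add to $\epsilon c^0$ the vector $x_i\mu'_i$ times a bump function of integral $1$. The resulting loop has word $\beta$ and mean $m$. Truncate its Fourier series and perturb the nonconstant coefficients. We obtain a full transversal loop $c$ with word $\beta$ and mean $m$.

\emph{Step 2: semistability persists.} Let $[0,\tau_0)$ be the maximal interval on which $c_\tau$ is transversal. For $\tau<\tau_0$ we have $\beta(c_\tau)\sim\beta$, so Lemma \ref{l:wall} applies to these words.

Let $\tau_1\le\tau_0$ be finite. As $c$ is full, the singular times of $c_{\tau_1}$ are isolated. Modulo the period, let $I_j$ be the intervals of regular times and let $y_jV^+$ be the corresponding chambers. Choose $u_j\in I_j$.

For $\tau<\tau_0$ close or equal to $\tau_1$, we still have $c_\tau(u_j)\in y_jV^+$. Define a polarization $\mu^{\tau_1}$ of $\beta(c_\tau)$ by placing the weight $y_j^{-1}\int_{I_j}c_{\tau_1}$ at time $u_j$, and zero elsewhere. Its mean is $x_0^{-1}m$, where $x_0V^+$ is the initial chamber. In particular, $\mu^{\tau_1}$ and $\mu^\tau$ have the same mean.

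Let $\mathsf P(\tau)$ be the statement that $O(\beta(c_\tau))$ has a $\mu^\tau$-semistable point over $g$. By Lemma \ref{l:wall}(2), $\mathsf P(0)$ holds. By the same lemma, for $\tau$ near $\tau_1$ we may replace $\mu^\tau$ by $\mu^{\tau_1}$ in $\mathsf P(\tau)$.

Suppose that $\tau_1<\tau_0$. For all $\tau$ near $\tau_1$, the part of $\beta(c_\tau)$ between $u_j$ and $u_{j+1}$ is a reduced word of the same element. So the points of $O(\beta(c_\tau))$ are determined by $g$ and the Borel subgroups at the times $u_j$, subject to conditions that do not depend on $\tau$. Only these Borel subgroups carry weight. Thus $\mathsf P(\tau)$ is equivalent to $\mathsf P(\tau_1)$. It follows that $\mathsf P(\tau)$ holds for all $\tau<\tau_0$.

\emph{Step 3: $\tau_0=\infty$.} Otherwise some $\alpha\circ c_{\tau_0}$ has a zero $t^*$ of order $k\ge2$. For $\tau$ slightly less than $\tau_0$, the function $\alpha\circ c_\tau$ has $k$ real zeros near $t^*$. Indeed, it solves the heat equation, so after the substitution $t=t^*+y\sqrt{\tau_0-\tau}$ and a rescaling it converges to a Hermite polynomial of degree $k$.

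Take $\tau_1=\tau_0$ in Step 2, and let $u_j<t^*<u_{j+1}$. The part of $\beta(c_\tau)$ between $u_j$ and $u_{j+1}$ crosses the hyperplane of $\alpha$ more than once, so it is not reduced.

By Step 2, $O(\beta(c_\tau))$ has a $\mu^{\tau_0}$-semistable point over $g$. Its Borel subgroups at $u_j$ and $u_{j+1}$ are joined by a minimal gallery whose type is a proper subword of that part. No weight lies strictly between them. Substituting this gallery, and using (S2) if it is trivial, gives a semistable point for a shorter word. This contradicts the minimality of $n$.

\emph{Step 4.} Suppose that $m\ne0$. For large $\tau$, the loop $c_\tau$ is close to $m$ and crosses only hyperplanes containing $m$. So all letters of $\beta(c_\tau)$ fix the dominant conjugate of $m$, which is also fixed by $\delta$. By (S1), $\mathsf P(\tau)$ fails, a contradiction. Hence $m=0$, and $c_\tau$ is a good loop for large $\tau$.
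\end{proof}

\subsection{Fixed points}\label{ss:fixed}
By Lemma \ref{l:flow}, we may now assume that $\beta$ is a good word for $C'$, coming from a good $w$-loop with $x_0=1$. Let $\mu$ be as in Proposition \ref{p:affine}. Let $X$ be the preimage of $\ov\gamma$ in $O(\beta)$. It is nonempty and affine, and all its points are $\mu$-semistable. By Lemma \ref{l:flow}, $m(\mu)=0$.

\begin{lemma}\label{l:fixed}
Let $p\in X$. Then $\Lambda$ contains a positive multiple of every rational vector of $V^w$. Every straight $\lambda$ has a $U_\lambda$-conjugate that fixes $p$.
\end{lemma}

\begin{proof}
The means of the polarizations fill a neighbourhood of $0$ in $V^w$. By Lemmas \ref{l:wall}(2) and \ref{l:flow}, no nonzero vector of $V^w$ pairs nonpositively with all of $\Lambda$. So $\Lambda$ spans $V^w$ as a convex cone.

Let $\lambda,\lambda'$ be straight. Replace them by conjugates under $U_\lambda$ and $U_{\lambda'}$ that lie in one maximal torus of $P_\lambda\cap P_{\lambda'}$. Then $g\in P_{\lambda+\lambda'}$. By \eqref{e:concave} and \eqref{e:straight},
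\[
0\ge F_{p,\mu}(\lambda+\lambda')\ge F_{p,\mu}(\lambda)+F_{p,\mu}(\lambda')=0 .
\]
Each $\mu_i$ is strictly dominant, so equality in \eqref{e:concave} forces $(\lambda+\lambda')_{B_i}=\lambda_{B_i}+\lambda'_{B_i}$ for all $i$. Thus $\lambda+\lambda'$ is straight, and $\Lambda$ is closed under addition. This proves the first assertion.

Given a straight $\lambda$, we can therefore find a straight $\lambda'$ with $\lambda'_{B_0}=-\lambda_{B_0}$, after replacing $\lambda$ by a positive multiple. Conjugating as above, we get $(\lambda+\lambda')_{B_0}=0$, so $\lambda'=-\lambda$. Then $g\in P_\lambda\cap P_{-\lambda}$ centralizes $\lambda$. Also $(-\lambda)_{B_i}=-\lambda_{B_i}$, so $\lambda(\Gm)\subset B_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
We first show that all orbits in $X$ are closed. If $\lim\lambda(z)p$ exists in $X$, then $\lambda$ is straight. By Lemma \ref{l:fixed}, $\lambda=u\lambda_1u^{-1}$ with $u\in U_\lambda$ and $\lambda_1$ fixing $p$. So the limit is $up$, and the orbit of $p$ is closed by \cite[Theorem 1.4]{Ke}. By Lemmas \ref{l:smooth} and \ref{l:fixed}, it has dimension $\dim G-\dim V^w$.

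By (S2) and the minimality of $n$, the variety $X$ is the whole $\mu$-semistable locus in the preimage of $\ov\gamma$ in $\ov O(\beta)$. So $X\git G$ is projective over $\ov\gamma\git G$, which is a point. It is also affine, hence finite. Thus $X$ is a finite union of closed orbits.

The map $O(\beta)\to D$ is smooth of relative dimension $n$, by Lemma \ref{l:smooth}. In particular it is open, so the preimage of $\gamma$ is dense in $X$. Hence $X$ lies entirely over $\gamma$. Comparing dimensions gives $n+\dim\gamma=\dim G-\dim V^w$, that is, $d(C')=z(\gamma)$.

It remains to show that $\Phi(C')=\gamma$. Take $p\in X$. By Lemma \ref{l:fixed}, there is $\lambda$ fixing $p$ such that the roots vanishing on $x=\lambda_{B_0}$ are exactly those in $R_w$. Put
\[
B'_i=(B_i\cap P_\lambda)U_\lambda ,
\]
so that $B'_n=gB'_0$. Let $x'_iV^+$ be the chamber containing $Nx+v$, for $v\in x_iV^+$ and $N\gg0$.

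Choose a maximal torus of $B_{i-1}\cap B_i$ that contains $\lambda(\Gm)$. Conjugate it to $T$ so that $B_{i-1}$ and $B_i$ become $x_{i-1}B$ and $x_iB$. Since $\lambda$ is straight, it becomes $x$. So $B'_{i-1}$ and $B'_i$ become $x'_{i-1}B$ and $x'_iB$. They are adjacent if the $i$-th wall belongs to a root in $R_w$, and equal otherwise.

Omitting repetitions, we obtain a point over $g$ for a word of length $\sum_{\alpha\in R_w}\sigma(\alpha)$ with product in $C'$. By Lemma \ref{l:min}, this is a reduced word of an element of $C'_{\min}$. Hence $\Phi(C')\le\gamma$. By Lemma \ref{l:meets}, $X$ has a point over $\Phi(C')$. As $X$ lies over $\gamma$, we conclude that $\Phi(C')=\gamma$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}, apart from its last sentence]
If (a) or (c) holds, then $O(b_C)$ has a point over $\ov\gamma$; for (a) we use Lemma \ref{l:meets}. This point is semistable by Proposition \ref{p:affine}. So Proposition \ref{p:key} gives (b), with $d(C')=z(\gamma)$.

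Suppose that (b) holds. By Lemma \ref{l:meets}, $O(b_{C'})$ has a point over $\gamma$. By Proposition \ref{p:affine} and Lemma \ref{l:smooth}, the map to $D$ is smooth there. Lemma \ref{l:up} gives (c).

If $C$ is elliptic, then (c) implies (a) by Lemma \ref{l:min} and the definition of $\Phi$.
\end{proof}

Every unipotent element of $D$ normalizes a Borel subgroup. So taking $C$ to be the class of $\delta$ gives, as a by-product, a case-free proof of Lusztig's theorem that $\Phi$ is surjective.

\begin{proof}[Proof of Corollary \ref{c:intro}]
By Theorem \ref{main}, it suffices to show that $\Phi(C')=\gamma$ and $d(C')=z(\gamma)$ imply $C'=\Psi(\gamma)$. In good characteristic $\Phi$, $\Psi$ and $z$ are the same as over $\mathbb C$ \cite{L2,Sp}, so we work over $\mathbb C$.

We use the following results of Yun \cite{Yun}. His invariant $\delta_C$ equals $(d(C)-\dim V)/2$ (Lemma 2.2 there). Every shallow element of the loop Lie algebra of type $C'$ is conjugate to a lift of a nilpotent element of class $\Phi(C')=\gamma$, and a generic such lift has type $\Psi(\gamma)$ (Theorems 1.11 and 1.14). So $C'$ lies below $\Psi(\gamma)$ in Spaltenstein's order. This implies $d(C')>d(\Psi(\gamma))$ unless $C'=\Psi(\gamma)$ (Lemma 4.4).

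On the other hand, the fibre of $O(b_{\Psi(\gamma)})$ over $g\in\gamma$ is nonempty of dimension $|b_{\Psi(\gamma)}|$, and $Z_G(g)$ acts on it. The bound on stabilizers in Lemma \ref{l:smooth} gives $d(\Psi(\gamma))\ge z(\gamma)=d(C')$. Hence $C'=\Psi(\gamma)$.
\end{proof}

\section{Classical groups}\label{s:cl}

We prove that (c) implies (a) for $G=SL(E)$, $Sp(E)$ or $SO(E)$ in good characteristic. Put $N=\dim E$. In type $A$ we let loops take values in $\R^N$; the component along $(1,\dots,1)$ has no effect on their words.

Let $w\in C$, and let $\kappa$ be the partition of $N$ formed by the sizes of the $w$-orbits on the weights of $E$. We group these orbits into \emph{blocks}:
\begin{itemize}
\item in type $A$, each orbit is a block;
\item in the other types, a negative cycle of length $a$ is a block with one orbit of size $2a$, and a positive cycle of length $a$ is a block with two orbits of size $a$;
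\item in type $B$, the zero weight is one more block.
\end{itemize}
List the blocks by weakly decreasing orbit size, with the zero weight last. Call $k$ a \emph{cut} if, for some such list, an initial set of blocks has exactly $k$ orbits.

\begin{proposition}\label{p:jordan}
Suppose that a unipotent element $g$ of Jordan type $\pi$ lies in the image of $O(b_C)$. For every cut $k$,
\[
\pi_1+\dots+\pi_k\ge\kappa_1+\dots+\kappa_k .
\]
The inequality is strict if $G$ is orthogonal, $k$ is odd, and the right side is less than $N$.
\end{proposition}

\begin{proof}
Call the weights in the first $k$ orbits \emph{outer} and the others \emph{inner}. Let $r$ be the number of inner weights. For a good loop $c$ and a weight $\nu$, put $f_\nu=\nu\circ c$.

\emph{Choice of the loop.} For generic coefficients and $\nu\ne0$, the lowest frequency of $f_\nu$ is the inverse of the size of the orbit of $\nu$. Choose the coefficient $v_{1/\kappa_k}$ to be much smaller on the inner blocks than on the outer ones, and run the heat flow for a long time. Each outer $f_\nu$ is then $C^2$-close, relative to its amplitude, to a cosine whose period is its orbit size. The inner functions and their derivatives are much smaller than these amplitudes. So there is $\eta>0$ with the following properties, for the $f_\nu$ and also for the $-f_\nu$.
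\begin{enumerate}
\item[(i)] If $\nu$ is inner, then $|f_\nu|<\eta$.
\item[(ii)] If $\nu$ is outer, every critical point of $f_\nu$ with value at least $-\eta$ is a nondegenerate maximum. Moreover $f_\nu$ crosses $\eta$ upwards exactly once in each of its periods.
\item[(iii)] If $\nu$ is outer and $|f_\nu(t)|\le\eta$, then $|f'_\nu(t)|$ exceeds the absolute values of the derivatives of all inner functions.
\item[(iv)] There is a time $t_0$ with $|f_\nu(t_0)|>\eta$ for all outer $\nu$.
\end{enumerate}

A point of $O(\beta(c))$ over $g$ gives filtrations $E_{\ge a}(t)$ and $E_{>a}(t)$ of $E$, which $g$ carries from time $t$ to time $t+1$. To define them near a given time, choose a maximal torus in the two Borel subgroups just before and just after it. Then $E_{\ge a}(t)$ is spanned by the weight vectors with $f_\nu(t)\ge a$, and similarly for $E_{>a}(t)$.

\emph{Claim.} Let $v\ne0$, and put $h(t)=\max\{a:v\in E_{\ge a}(t)\}$. If $h\ge-\eta$ everywhere, then $h\le\eta$ everywhere. The same holds for $E^*$.

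Locally $h$ is the minimum of some of the $f_\nu$. So it is piecewise equal to some $f_\nu$, and its derivative can only jump downwards. Suppose that $h(t_1)>\eta$. Reversing time if necessary, we may assume that the right derivative at $t_1$ is at most $0$. Then just after $t_1$, $h$ is an outer function with negative derivative.

This remains true from then on. By (ii), the derivative cannot return to $0$. A function that takes over has a derivative at least as negative, so it is outer by (i) and (iii). Thus $h$ is strictly decreasing on $[t_1,\infty)$. This is impossible, since $h$ takes finitely many values on $t_1+M\mathbb Z$, where $M$ is the order of $w$. The claim follows.

\emph{An invariant subspace.} Put $A(t)=E_{>\eta}(t)$ and $\Sigma=\sum_tA(t)$. The space $\Sigma$ is $g$-stable, and the claim gives $\bigcap_tA(t)=0$. The annihilator of $\Sigma$ is $\Sigma^\perp=\bigcap_tE^*_{\ge-\eta}(t)$. By the claim, it injects into $E^*_{\ge-\eta}(t_0)/E^*_{>\eta}(t_0)$, which has dimension $r$. Hence
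\[
\dim\Sigma\ge N-r=\kappa_1+\dots+\kappa_k .
\]

Let $a_1<\dots<a_q$ be the times in a unit interval at which an outer function equals $\eta$. Let $A_j$ be the value of $A(t)$ just after $a_j$. Then $A(a_j)\subset A_{j-1}\cap A_j$, where $A_0$ is identified with $A_q$ through $g$. The difference of the two inclusions is a map
\[
\bigoplus_jA(a_j)\longrightarrow\bigoplus_jA_j .
\]
An element of its kernel is a $g$-fixed vector lying in every $A(t)$, so the map is injective. The dimension of its cokernel is therefore the number of upward crossings of $\eta$ per unit time, which is $k$ by (ii).

The cokernel maps onto $\Sigma/(g-1)\Sigma$. So $g$ has at most $k$ Jordan blocks on $\Sigma$, and $\pi_1+\dots+\pi_k\ge\dim\Sigma$. This proves the inequality.

\emph{Strictness.} Suppose that $G$ is orthogonal, $k$ is odd, $r>0$, and equality holds. Then $\dim\Sigma=N-r$, and $\Sigma^\perp$ maps isomorphically onto the nondegenerate space $A(t_0)^\perp/A(t_0)$. So $\Sigma$ is nondegenerate, and its dimension $N-r$ is even.

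A unipotent isometry of such a space has an even number of Jordan blocks. Hence $g$ has at most $k-1$ blocks on $\Sigma$, and $\pi_1+\dots+\pi_{k-1}\ge N-r$. As $r>0$, it follows that $\pi_1+\dots+\pi_k>N-r$, a contradiction.
\end{proof}

\begin{proof}[Proof of the last sentence of Theorem \ref{main}]
Let $\gamma$ meet $b_C$ and have Jordan type $\pi$. The partial sums of $\pi$ are a concave function of $k$. If $k$ is not a cut, then $k-1$ and $k+1$ are cuts and $\kappa_k=\kappa_{k+1}$. So Proposition \ref{p:jordan} shows that $\pi$ dominates $\kappa$. In types $A$ and $C$, the class $\Phi(C)$ has Jordan type $\kappa$, and we are done.

In types $B$ and $D$, the Jordan type $\phi$ of $\Phi(C)$ is obtained from $\kappa$ as follows (\cite[\S4.2]{L1}; see also \cite[\S2.2]{Du}). Take each orbit size that occurs for a negative cycle, and let it occupy the positions $q+1,\dots,q'$ of $\kappa$. Add $1$ to $\kappa_{q+1}$ if $q$ is even, and subtract $1$ from $\kappa_{q'}$ if $q'$ is even. In type $B$, also delete the last part $1$ if $\kappa$ has an even number of parts.

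Thus the $k$-th partial sum of $\phi$ exceeds that of $\kappa$ by $0$ or $1$. Call a cut \emph{strict} if it is odd and less than the number of parts of $\kappa$. Every position in a run of equal parts that contains a negative cycle is a cut. It follows that the excess is $1$ only in two cases:
\begin{itemize}
\item $k$ is a strict cut;
\item $k-1$ and $k+1$ are strict cuts, and $\kappa_k=\kappa_{k+1}$.
\end{itemize}
By Proposition \ref{p:jordan} and concavity, $\pi$ dominates $\phi$.

This gives $\Phi(C)\le\gamma$, except possibly in type $D$ when $\pi=\phi$ has only even parts. In that case, use (b) to write $\gamma=\Phi(C')$ with $C'\preceq C$. A negative cycle would produce an odd part. So $C$ and $C'$ have only positive cycles, of the same lengths. Hence $|b_{C'}|=|b_C|$, which forces $C'=C$.
\end{proof}

For a product of classical groups, conditions (a) and (c) are checked factor by factor. This completes the proofs of Theorem \ref{t:intro} and Corollary \ref{c:intro}.

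\section{The Bruhat order on non-elliptic classes}\label{s:bruhat}

In this section $D=G$. We use the following known facts.
\begin{itemize}
\item A minimal length element with support $J$ is elliptic in $W_J$ \cite{GP}. Any element of $C_{\min}$ may be used to test whether $C'\le_WC$ \cite{He}.
\item If $w$ is elliptic and of minimal length in $W_J$, then the centralizer in $L_J$ of an element of $\Phi_J(w)$ has dimension $\ell(w)+|S|-|J|$ (\cite[Theorem 0.7]{L1}; see \cite{Du} for bad characteristic).
\item Induction is transitive, is independent of the parabolic subgroup, and preserves the dimension of centralizers \cite{LS}.
\end{itemize}

\begin{lemma}\label{l:ind}
Let $w$ be elliptic and of minimal length in its class in $W_J$. Let $s\in S\setminus J$ and $K=J\cup\{s\}$. Then $ws$ is elliptic and of minimal length in its class in $W_K$, and $\Phi_K(ws)=\Ind_J^K\Phi_J(w)$.
\end{lemma}

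\begin{proof}
By \cite[Theorem 3.2.9]{GP}, if $ws$ does not have minimal length, then its reduced word is equivalent to a word with two equal adjacent letters. Regard words as cyclic. We show that every word equivalent to a reduced word of $ws$ has the form $xs$, with $x$ equivalent to a reduced word of $w$.

Since $w$ has minimal length, such an $x$ has no two equal adjacent letters. Nor does it have the form $tyt$ with $t\in J$. The letter $s$ occurs only once in $xs$. So a braid move involving $s$ must commute it with a neighbour, which merely rotates $x$. Hence the form $xs$ is preserved, and equal adjacent letters never appear. Thus $ws$ has minimal length. Its support is $K$, so it is elliptic in $W_K$.

For the last assertion we may assume that $K=S$. Choose $u\in\Phi_J(w)$ in the Bruhat cell of $w$ in $L_J$. Let $y\ne1$ lie in the root subgroup of $-\alpha_s$. Then $uy\in BwsB$.

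Also, $y$ lies in the unipotent radical of the opposite parabolic subgroup with Levi factor $L_J$. So $uy$ lies in the closure of the induced class. Hence $\Phi(ws)\le\Ind_J^S\Phi_J(w)$. Both classes have centralizers of dimension $\ell(w)+1$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bruhat}]
Suppose that $w'\le w$ with $w'\in C'_{\min}$, and let $J\subset K$ be the support of $w'$. Fix a reduced word of $w$ and a reduced subword for $w'$.

If $J\ne K$, enlarge the subword by one occurrence of a letter $s\in K\setminus J$. This gives a word $xsy$ with $xy=w'$. It is a rotation of $(yx)s$, and Lemma \ref{l:ind} applies to $yx$. Repeating this step, we obtain $w''\le w$, elliptic and of minimal length in $W_K$, with $\Phi_K(w'')=\Ind_J^K\Phi_J(w')$. The theorem of \cite{AHN} for $L_K$ gives $\Phi_K(w)\le\Phi_K(w'')$.

Conversely, suppose that the inequality holds. We may take $w'$ of minimal length in its class in $W_J$. Multiply it on the right by the elements of $K\setminus J$, each once, to obtain $w''\ge w'$. By Lemma \ref{l:ind}, $w''$ is elliptic and of minimal length in $W_K$, and $\Phi_K(w)\le\Phi_K(w'')$.

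By \cite{AHN}, $w$ lies above a minimal length element $w'''$ of the $W_K$-class of $w''$. The reduced words of $w''$ and $w'''$ are equivalent. So, as in the proof of Lemma \ref{l:min}, $w'''$ lies above an element of $C'_{\min}$. Hence $C'\le_WC$.
\end{proof}

\end{document}
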